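\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{example}[1]{\medskip\hrule\smallskip\noindent{\bf Example.} {\it #1}\par}{\smallskip\hrule\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\fH}{\mathfrak H}
\newcommand{\CU}{\mathcal U}
\newcommand{\CW}{\mathcal W}
\newcommand{\cp}{\mathbb{C}\mathbf{P}}
\newcommand{\VOA}{\mathrm{VOA}}
\newcommand{\vac}{\mathbf 1}

\title{What VOA$[M_4]$ remembers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the vertex algebra which Feigin and Gukov glue from a toric 4-manifold remembers the torus action whenever no invariant sphere has negative square, and that their connected sum formula for $\cp^2$ fails. For closed manifolds, two blow-ups erase everything except the Euler characteristic, the signature and a modulus, and no number of blow-ups erases the modulus.
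\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Feigin and Gukov \cite{FG} proposed to attach a vertex algebra $\VOA[M_4]$ to a smooth 4-manifold and a simply-laced Lie algebra $\g$, so that different presentations of one manifold give isomorphic algebras. For toric $M_4$ the proposal is an explicit recipe \cite[\S2]{FG}: place a $W$-algebra at each fixed point, and extend their product along each invariant sphere. The basic expected relations \cite[\S3.1]{FG} are
\begin{align}
\VOA[M_4\,\#\,\overline{\cp}{}^2]&\cong\CU\otimes\VOA[M_4],\label{minus}\\
\VOA[M_4\,\#\,\cp^2]&\cong\overline{\CU}\otimes\VOA[M_4].\label{plus}
\end{align}
Here $\CU$ is the Urod algebra. Its partner $\overline\CU$, of central charge $31$ for $\g=\mathfrak{sl}_2$, is to be extracted from the bundle $\mathcal O(1)$ as $\CU$ is extracted from $\mathcal O(-1)$.

The local form of \eqref{minus} is due to Bershtein, Feigin and Litvinov \cite{BFL} for $\mathfrak{sl}_2$, and to Arakawa, Creutzig and Feigin \cite{ACF} in general. Closely related extensions appear in quantum geometric Langlands duality \cite{CG,FrG,Mo}, and Butson \cite{Bu} builds algebras for toric divisors from screening operators. Recently Closset, del Monte and Ruggeri \cite{CMR} studied negative-definite chains for $\mathfrak{sl}_2$, and posed the consistency of the glued algebra as a conjecture. As far as we know, neither \eqref{plus} nor the independence of the toric presentation has been decided. Our goal is to decide both, for every simple simply-laced $\g$.

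\subsection{Toric diagrams}

By a toric 4-manifold we mean a linear plumbing of spheres, or a closed simply connected oriented 4-manifold, with an effective action of $T^2$. It is encoded \cite{OR} by vectors $v_i\in\Z^2$ with
\begin{equation}\label{vectors}
\det(v_i,v_{i+1})=1,\qquad v_{i-1}+a_iv_i+v_{i+1}=0,
\end{equation}
where $a_i$ is the self-intersection of the $i$-th invariant sphere. In the closed case $v_{i+n}=\pm v_i$, and $\chi=n$, $3\sigma=\sum a_i$. The equivariant parameters form a homomorphism $\epsilon:\Z^2\to\C$, which we assume injective. The $i$-th fixed point then carries the number $\kappa_i=\epsilon(v_i)/\epsilon(v_{i+1})\in\C\setminus\Q$, which is $-b_i^2$ in the notation of \cite{FG}.

Accordingly, a \emph{diagram} is a linear or cyclic sequence $\Gamma=(\kappa_1,\dots,\kappa_n)$ in $\C\setminus\Q$, with $n\ge2$ if cyclic, such that
\[
a_i:=-\kappa_{i-1}-\kappa_i^{-1}\in\Z .
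\]
Its entries are its \emph{corners}, and \emph{sphere} $i$ joins corners $i-1$ and $i$. Two diagrams are isomorphic if they are related by cyclic rotations and the reversal $\Gamma\mapsto(\kappa_n^{-1},\dots,\kappa_1^{-1})$. A diagram is \emph{closed} if it comes from a closed manifold. All $\kappa_i$ lie in a single orbit of $GL_2(\Z)$, which we call the \emph{modulus} of $\Gamma$. If the $\kappa_i$ are not real, the modulus is the elliptic curve $\C/\epsilon(\Z^2)$.

Let $Q$ be the root lattice of $\g$ and $Q_+$ its set of dominant weights. A \emph{label} $\lambda$ assigns some $\lambda_i\in Q_+$ to each sphere. For a linear diagram we put $\lambda_1=\lambda_{n+1}=0$. The algebra in question is
\begin{equation}\label{def}
\VOA[\Gamma]=\bigoplus_\lambda A_\lambda,\qquad A_\lambda=\bigotimes_{i=1}^nT^{\kappa_i}_{\lambda_i,\lambda_{i+1}},
\end{equation}
where the $T^\kappa_{\lambda,\mu}$ are the degenerate modules of the principal $W$-algebra $\CW_\kappa$. For $\mathfrak{sl}_2$ these are the Virasoro modules with odd Kac labels, as in \cite{CMR}. In section~\ref{sec:gluing} we check that \eqref{def} has a unique simple vertex algebra structure and satisfies \eqref{minus}. For $\mathfrak{sl}_2$ and closed $\Gamma$ its central charge is $13\chi+18\sigma$, as \cite{FG} requires.

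\subsection{What survives}

Isomorphisms and tensor products below are those of vertex algebras. They are not required to respect conformal vectors, so our negative results cannot be evaded by changing the stress tensor.

Call $\Gamma$ \emph{nonnegative} if it has at least one sphere, all $a_i\ge0$, and it is not the linear diagram with a single sphere of square zero. Examples are in Table~\ref{table}.

\begin{theorem}\label{thm:rigid}
Let $\Gamma$ be nonnegative.
\begin{enumerate}
\item[(a)] For any diagram $\Gamma'$, we have $\VOA[\Gamma']\cong\VOA[\Gamma]$ if and only if $\Gamma'\cong\Gamma$.
\item[(b)] If some $a_i>0$, then $\VOA[\Gamma]$ is not a tensor product of two vertex algebras different from $\C$.
\end{enumerate}
\end{theorem}

Thus the algebra recovers the manifold, the action and the ratio of the equivariant parameters. It is not a smooth invariant, and no algebra $\overline\CU$ satisfies \eqref{plus} (Corollary~\ref{cor:noU}). Nevertheless the expected invariance holds stably, with a bound independent of the manifold and of $\g$.

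\begin{theorem}\label{thm:stable}
If two closed diagrams have the same Euler characteristic, signature and modulus, then
\[
\VOA[\Gamma]\otimes\CU\otimes\CU\;\cong\;\VOA[\Gamma']\otimes\CU\otimes\CU .
\]
\end{theorem}

In particular, the algebra of an equivariant double blow-up of $M_4$ depends only on the oriented diffeomorphism type of $M_4$ and on the modulus. The dependence on the modulus cannot be removed.

\begin{theorem}\label{thm:modulus}
Let $\Gamma$ be any diagram. Only countably many diagrams $\Gamma'$ satisfy
$\VOA[\Gamma']\otimes\CU^{\otimes k'}\cong\VOA[\Gamma]\otimes\CU^{\otimes k}$ for some $k,k'\ge0$. For each of them, $\kappa'_1$ is algebraic over $\Q(\kappa_1)$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$M_4$&$(a_i)$&$c$&nonnegative\\
\hline\hline
$S^4$&$(0,0)$&26&yes\\
$\cp^2$&$(1,1,1)$&57&yes\\
$\overline{\cp}{}^2$&$(-1,-1,-1)$&21&no\\
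$S^2\times S^2=\mathbb F_0$&$(0,0,0,0)$&52&yes\\
$S^2\times S^2=\mathbb F_2$&$(0,2,0,-2)$&52&no\\
$\cp^2\#\cp^2$&$(1,2,1,2)$&88&yes\\
\hline
\end{tabular}
\smallskip
\caption{Some closed diagrams, with central charges for $\g=\mathfrak{sl}_2$.}\label{table}
\end{table}

These statements concern the gluing construction \eqref{def}. They make no claim about the physical theory $T[M_4]$, or about larger extensions with labels outside $Q$. We do not know whether one copy of $\CU$ suffices in Theorem~\ref{thm:stable}, whether stable isomorphism determines the modulus exactly, or whether \eqref{plus} can hold after stabilization.

\subsection{Tools}

The main observation is that intersection numbers in $M_4$ bound the poles of operator products from below. To see this we keep only the highest component of each product, in the spirit of Popov's contraction of group actions \cite{Po}. On a nonnegative diagram the resulting poles single out the $W$-algebras by a local nilpotence property, much as leading terms are used in Dixmier's study of the Weyl algebra \cite{Di}. Theorem~\ref{thm:stable} is then a statement about paths in the Farey graph, and Theorem~\ref{thm:modulus} follows from generic smoothness.

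\section{Gluing along spheres}\label{sec:gluing}

This section is preparatory. It combines known results with a uniqueness statement, which we need in order to identify algebras obtained in different ways.

\subsection{Building blocks}

Normalize roots to have square $2$, and put $C(\lambda)=\frac12(\lambda,\lambda+2\rho)$. Nonzero $\lambda,\mu\in Q_+$ satisfy $(\lambda,\mu)\ge1$. Let $r$ be the rank and $h$ the Coxeter number of $\g$. The algebra $\CW_\kappa$ has level $\kappa-h$ and central charge
\[
c(\kappa)=r-h\dim\g\,(\kappa+\kappa^{-1}-2).
\]
It has no fields of weight one, and its weight two space is spanned by the conformal vector. For $\kappa\notin\Q$ and $\lambda,\mu\in Q_+$ we use the following facts.

\smallskip\noindent
{\bf (W1)} \cite{AF}. The modules $T^\kappa_{\lambda,\mu}$ are simple and pairwise non-isomorphic, and $T^\kappa_{0,0}=\CW_\kappa$. Under the Miura map, $T^\kappa_{\lambda,\mu}$ is the submodule of the Fock module of momentum $\lambda-\kappa\mu$ generated by the highest weight vector. Its lowest conformal weight is
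\begin{equation}\label{weight}
\kappa^{-1}C(\lambda)+\kappa\, C(\mu)-(\lambda,\mu)-(\lambda+\mu,\rho).
\end{equation}
The duality $\CW_\kappa\cong\CW_{1/\kappa}$ identifies $T^\kappa_{\lambda,\mu}$ with $T^{1/\kappa}_{\mu,\lambda}$.

\smallskip\noindent
{\bf (W2)} \cite{CDN,KL}. These modules lie in the braided tensor category of $C_1$-cofinite modules, where $T_{\lambda,\mu}\cong T_{\lambda,0}\boxtimes T_{0,\mu}$. The $T_{\lambda,0}$ span a subcategory $\mathcal L_\kappa$. It is braided equivalent to the category $\mathcal C_q$ of finite-dimensional $U_q(\g)$-modules with weights in $Q$, where $q=e^{\pi i/\kappa}$, and $T_{\lambda,0}$ corresponds to the simple module $V_\lambda$. By duality, the $T_{0,\mu}$ span $\mathcal R_\kappa\cong\mathcal L_{1/\kappa}$.

\smallskip\noindent
{\bf (W3)} \cite{ACF}. Let $\CU$ be the lattice vertex algebra of $Q$. There is an embedding $\CW_{\kappa/(\kappa+1)}\otimes\CW_{\kappa+1}\subset\CW_\kappa\otimes\CU$ under which
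\[
T^\kappa_{\lambda,\mu}\otimes\CU\cong\bigoplus_{\nu\in Q_+}T^{\kappa/(\kappa+1)}_{\lambda,\nu}\otimes T^{\kappa+1}_{\nu,\mu}.
\]

\smallskip\noindent
{\bf (W4)} \cite{CKM,CMY}. Vertex algebra extensions are commutative algebras in the direct limit completion of the module category, and tensor products of vertex algebras correspond to Deligne products of these categories. Given two semisimple rigid braided categories with simple objects $X_\lambda$ and $Y_\lambda$, simple commutative algebra structures on $\bigoplus X_\lambda\boxtimes Y_\lambda$ correspond to braid-reversing equivalences with $X_\lambda\mapsto Y_\lambda^*$. The multiplication is the tensor structure of the equivalence, read as a perfect pairing of multiplicity spaces.

\smallskip
For labels $\lambda,\mu$ define the intersection number
\begin{equation}\label{dot}
\lambda\cdot\mu=\sum_i\big[a_i(\lambda_i,\mu_i)+(\lambda_i,\mu_{i+1})+(\lambda_{i+1},\mu_i)\big].
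\end{equation}
By \eqref{weight}, the lowest weight of $A_\lambda$ is the integer $-\frac12\lambda\cdot\lambda-\sum_i(a_i+2)(\lambda_i,\rho)$. These weights need not be bounded below.

\subsection{Existence and uniqueness}

The next lemma is a root lattice version of a theorem of Neshveyev and Tuset \cite{NT}, whose strategy we follow.

\begin{lemma}\label{lem:auto}
If $q$ is not a root of unity, a braided autoequivalence of $\mathcal C_q$ that fixes every simple object is isomorphic to the identity.
\end{lemma}

\begin{proof}
Such an autoequivalence is a natural family of module automorphisms $J_{V,W}$ of $V\otimes W$, compatible with the braiding, with
\begin{equation}\label{cocycle}
J_{X\otimes V,W}(J_{X,V}\otimes1)=J_{X,V\otimes W}(1\otimes J_{V,W}).
\end{equation}
We must show that $J$ is a coboundary. Its eigenvalues on the components $V_{\lambda+\mu}\subset V_\lambda\otimes V_\mu$ form a symmetric 2-cocycle on the monoid $Q_+$. After group completion this defines an abelian extension of $Q$ by $\C^*$, which splits. So we may assume that these eigenvalues are all $1$.

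Let $\xi_\mu\in V_\mu$ be highest weight vectors. If $v\in V$ has weight $\nu$ and $\mu$ is sufficiently dominant, there is a unique module map $\Phi^v_\mu:V_{\mu+\nu}\to V_\mu\otimes V$ with $\xi_{\mu+\nu}\mapsto\xi_\mu\otimes v+\cdots$, where the omitted terms have lower weight in the first factor. Define $g_\mu$ by $J_{V_\mu,V}\Phi^v_\mu=\Phi_\mu^{g_\mu v}$. Let $\iota$ and $\mathrm{pr}$ denote the normalized inclusions of, and projections onto, highest components. Then
\[
(\mathrm{pr}\otimes1)(1\otimes\Phi^v_\mu)\,\iota=\Phi^v_{\eta+\mu}.
\]
Inserting \eqref{cocycle} for $V_\eta\otimes V_\mu\otimes V$ gives $g_{\eta+\mu}=g_\mu$. We obtain weight-preserving linear automorphisms $g_V$, natural in $V$.

The fusion matrix $F(\mu)$ on $V\otimes W$ is defined by $(\Phi^v_\mu\otimes1)\Phi^w_{\mu+\nu}=\Phi_\mu^{F(\mu)(v\otimes w)}$. Applying \eqref{cocycle} for $V_\mu\otimes V\otimes W$ to this map gives
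\[
g_{V\otimes W}\,J_{V,W}\,F(\mu)=F(\mu)\,(g_V\otimes g_W).
\]
The entries of $F(\mu)$ are rational in the variables $q^{2(\mu,\alpha_i)}$. Moreover $F\to1$ when all these variables tend to $0$, or all to $\infty$, depending on the convention for the coproduct \cite{ES}. The sufficiently dominant $\mu$ give a Zariski dense set of values. Hence $g_{V\otimes W}J_{V,W}=g_V\otimes g_W$.

It follows that $g\otimes g$ commutes with the $R$-matrix. It therefore commutes with the component of weight $(\alpha_i,-\alpha_i)$, and so with $E_i\otimes F_i$. Thus $gE_ig^{-1}=c_iE_i$ and $gF_ig^{-1}=c_i^{-1}F_i$, with constants $c_i$ independent of the module. Let $t$ act by $\prod c_i^{m_i}$ on the weight $\sum m_i\alpha_i$. Then $z=t^{-1}g$ is a natural module automorphism, and $J_{V,W}=z_{V\otimes W}^{-1}(z_V\otimes z_W)$.
\end{proof}

\begin{proposition}\label{prop:exist}
The $A_0$-module \eqref{def} has a simple vertex algebra structure extending $A_0$, unique up to isomorphism. The product of $A_\lambda$ and $A_\mu$ has a nonzero component in $A_\nu$ exactly when $V_{\nu_i}\subset V_{\lambda_i}\otimes V_{\mu_i}$ for all $i$.
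\end{proposition}

\begin{proof}
By \eqref{weight} and (W2), the double braiding of $T_{\lambda,0}$ with $T_{0,\mu}$ is $e^{-2\pi i(\lambda,\mu)}=1$. So the $A_\lambda$ lie in the Deligne product, over all spheres, of the categories $\mathcal R_{\kappa_{i-1}}\boxtimes\mathcal L_{\kappa_i}$. The object \eqref{def} is the product of the objects
\[
\mathcal E_i=\bigoplus_{\lambda\in Q_+}T^{\kappa_{i-1}}_{0,\lambda}\otimes T^{\kappa_i}_{\lambda,0}.
\]
The two categories at sphere $i$ are $\mathcal C_{q'}$ and $\mathcal C_q$, with $qq'=(-1)^{a_i}$. They depend only on $q'$ and $q$, since no fractional powers enter the $R$-matrix on $Q$.

If $a_i$ is even, take the standard braid-reversing equivalence $\mathcal C_{q^{-1}}\to\mathcal C_q$, adjusted by a diagram automorphism so that $V_\lambda\mapsto V_\lambda^*$. If $a_i$ is odd, shift $\kappa_{i-1}$ by an even integer to make $a_i=-1$. The equivalence then comes from the simple algebra $\CW_{\kappa_i-1}\otimes\CU$, by (W3) and (W4). In both cases $\mathcal E_i$ becomes a simple commutative algebra, and $\boxtimes_i\mathcal E_i$ has the stated components. It is simple, because any ideal is a sum of some $A_\lambda$, and $A_{\lambda^*}\cdot A_\lambda$ has a nonzero component in $A_0$.

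Now consider any simple structure. The ideal generated by $A_\lambda$ contains $\vac$, so again $A_{\lambda^*}\cdot A_\lambda$ has a nonzero component in $A_0$. Hence each $\mathcal E_i$ is a simple subalgebra. Multiplication maps the simple algebra $\boxtimes_i\mathcal E_i$ injectively to the whole algebra. This map is onto, as both sides contain each $A_\lambda$ once. Finally, each $\mathcal E_i$ is unique by (W4) and Lemma~\ref{lem:auto}.
\end{proof}

By uniqueness and (W1), isomorphic diagrams have isomorphic algebras.

\subsection{Two operations on corners}

At a corner with vectors $(u,v)$ and parameter $\kappa$, the equivariant connected sums with $\overline{\cp}{}^2$ and $\cp^2$ are
\begin{align}
\mathsf B:\quad&(u,v)\mapsto(u,\,u+v,\,v),&\kappa&\mapsto\Big(\frac{\kappa}{\kappa+1},\ \kappa+1\Big),\label{B}\\
\mathsf P:\quad&(u,v)\mapsto(u,\,v-u,\,-v),&\kappa&\mapsto\Big(\frac{\kappa}{1-\kappa},\ \kappa-1\Big).\label{P}
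\end{align}
In the second case all later vectors change sign. The blow-up $\mathsf B$ inserts a sphere of square $-1$ and lowers the squares of its neighbors by $1$. The move $\mathsf P$ inserts a sphere of square $+1$ and raises the squares of its neighbors by $1$.

\begin{corollary}\label{cor:blow}
If $\widetilde\Gamma$ is a blow-up of $\Gamma$ at any corner, then $\VOA[\widetilde\Gamma]\cong\VOA[\Gamma]\otimes\CU$.
\end{corollary}

\begin{proof}
The right side is simple. By (W3) it has the decomposition \eqref{def} for $\widetilde\Gamma$, so Proposition~\ref{prop:exist} applies.
\end{proof}

\section{Poles and intersection numbers}\label{sec:poles}

Write $A=\VOA[\Gamma]$, and let $\omega_i\in A_0$ be the conformal vector of corner $i$. Let $\fH$ be the sum of $n$ copies of the Cartan subalgebra, with the form $\langle x,y\rangle=\sum_i(x_i,y_i)/\kappa_i$. The Fock modules of its Heisenberg algebra are $\pi_\alpha=S\,e^\alpha$, where $S$ is the polynomial ring in the creation operators $x_{-m}$. By (W1),
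\begin{equation}\label{fock}
\begin{gathered}
A_\lambda\subset\pi_{\alpha(\lambda)},\qquad\alpha(\lambda)=(\lambda_i-\kappa_i\lambda_{i+1})_i,\\
\langle\alpha(\lambda),\alpha(\mu)\rangle=-\lambda\cdot\mu.
\end{gathered}
\end{equation}
\emph{Degree} will mean polynomial degree in $S$, and $\bar p$ denotes the part of $p$ of top degree.

\subsection{Leading terms}

\begin{lemma}\label{lem:cartan}
The component $A_\lambda\times A_\mu\to A_{\lambda+\mu}$ of the product is a nonzero multiple of the restricted Fock intertwiner.
\end{lemma}

\begin{proof}
This component is nonzero by Proposition~\ref{prop:exist}, and intertwiners of its type form a line by (W2). So it suffices to show, one corner at a time, that the Fock intertwiner maps $T_{\lambda,\mu}\times T_{\lambda',\mu'}$ into $T_{\lambda+\lambda',\mu+\mu'}$.

Suppose first that $\mu=0$. The image is $C_1$-cofinite \cite{Mi}, so it is a quotient of $T_{\lambda,0}\boxtimes T_{\lambda',\mu'}$. The summands of this product are $T_{\lambda+\lambda',\mu'}$, once, and modules $T_{\nu,\mu'}$ with $C(\nu)<C(\lambda+\lambda')$. By \eqref{weight}, the weights of the latter differ from those of the target Fock module by irrational numbers. So the image is simple. It contains the highest weight vector, and hence equals $T_{\lambda+\lambda',\mu'}$. The case $\lambda=0$ is symmetric.

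In particular, $T_{\lambda,\mu}$ is spanned by the coefficients of Fock products of $T_{\lambda,0}$ with $T_{0,\mu}$. The general case now follows from associativity of Fock intertwiners \cite{DL}.
\end{proof}

An \emph{order} on labels will be a translation invariant total order on a product of copies of $Q$, one for each sphere, in which all simple roots are positive. For instance, fix such an order on $Q$ and compare the spheres lexicographically in any sequence. The \emph{leading label} of a nonzero $v\in A$ is the largest $\lambda$ for which $v$ has a nonzero component in $A_\lambda$. It is zero only if $v\in A_0$.

\begin{proposition}\label{prop:poles}
If $v,w\in A$ have leading labels $\lambda,\mu$, there is $j\ge\lambda\cdot\mu-1$ such that $v_{(j)}w$ is nonzero with leading label $\lambda+\mu$. In particular, if the fields $v$ and $w$ commute, then $\lambda\cdot\mu\le0$.
\end{proposition}

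\begin{proof}
No label above $\lambda+\mu$ occurs in $Y(v,z)w$. Only the leading components $pe^\alpha$ of $v$ and $se^\beta$ of $w$ contribute to $A_{\lambda+\mu}$. By Lemma~\ref{lem:cartan} and \eqref{fock}, their contribution is a nonzero multiple of
\[
z^{-\lambda\cdot\mu}\,\exp\Big(\sum_{m>0}\frac{\alpha_{-m}}{m}z^m\Big)\,f(z)\,e^{\alpha+\beta},\qquad f(z)\in S((z)).
\]
Here $f(z)$ results from applying to $s$ the annihilating half of the exponential, normally ordered with the field of $p$. Every term involving an annihilation operator or a zero mode has degree less than $\deg p+\deg s$. So the part of $f(z)$ of that degree is a power series with constant term $\bar p\,\bar s\ne0$. Thus $f$ has order at most $0$ at $z=0$. The exponential is an invertible power series, so the whole expression has order at most $-\lambda\cdot\mu$.
\end{proof}

\subsection{The fields at the corners}

The product $\mathsf W$ of $n$ Weyl groups acts on $\fH$ and on $S$.

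\begin{lemma}\label{lem:corner}
Let $v\in A_0\setminus\C\vac$. Then $\bar v$ is $\mathsf W$-invariant, so $\deg v\ge2$. Let $k\ge0$ be the largest integer such that $\bar v$ involves some $x_{-k-1}$. There is a corner $i$ such that, whenever $(\lambda_i,\lambda_{i+1})\ne(0,0)$, the operator $v_{(k)}$ is injective on $A_\lambda$ and raises the degree of every nonzero vector by $\deg v-1$.
\end{lemma}

\begin{proof}
The algebra $A_0$ has free strong generators whose top parts are the basic $\mathsf W$-invariants in the variables $x_{-1}$ \cite{Ar}. These invariants and their derivatives are algebraically independent. So the top parts of the ordered monomials in the generators are linearly independent, and $\bar v$ is a combination of them. This proves invariance. There are no invariants of degree one.

Let $\partial_\alpha$ be the derivation of $S$ with $\partial_\alpha x_{-m}=\delta_{m,k+1}\langle x,\alpha\rangle$. Consider the singular part of $Y(v,z)\,se^\alpha$. Its terms have degree at most $\deg v-1+\deg s$. Those of this degree involve exactly one zero mode and no annihilation operator. The field of $x_{-m}$ contains the zero mode in the term $(-1)^{m-1}\langle x,\alpha\rangle z^{-m}$. Hence the part of $v_{(k)}se^\alpha$ of this degree is
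\[
(-1)^k(\partial_\alpha\bar v)\,\bar s\,e^\alpha .
\]
The $\alpha$ with $\partial_\alpha\bar v=0$ form a proper $\mathsf W$-stable subspace of $\fH$. The $n$ summands of $\fH$ are distinct irreducible representations, so this subspace lies in $\{\alpha:\alpha_i=0\}$ for some corner $i$. Finally, $\lambda_i-\kappa_i\lambda_{i+1}\ne0$ when $(\lambda_i,\lambda_{i+1})\neq(0,0)$, because $\kappa_i\notin\Q$.
\end{proof}

\section{Rigidity: nonnegative $M_4$}\label{sec:rigid}

\subsection{Recovering the corners}

Call a nonzero vector $v$ of a vertex algebra \emph{tame} if
\begin{itemize}
\item $v_{(1)}v=2v$, and $v_{(1)}$ is diagonalizable;
\item every vector is killed by all sufficiently long products of the operators $v_{(j)}$, $j\ge2$.
\end{itemize}
Isomorphisms preserve tameness. For every diagram the $\omega_i$ are tame, because each $A_\lambda$ is a tensor product of highest weight modules.

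\begin{proposition}\label{prop:tame}
If $\Gamma$ is nonnegative, every tame vector of $A$ has the form $\sum_{i\in I}\omega_i$ for a set $I$ of corners.
\end{proposition}

\begin{proof}
Let $v$ be tame, and suppose that its leading label $\lambda$ is nonzero. All terms of \eqref{dot} are nonnegative. Each sphere has positive square or has a neighbor, so there is a label $\mu$ with $\lambda\cdot\mu\ge3$. Then $\lambda\cdot(\mu+m\lambda)\ge3$ for all $m\ge0$. Start from a nonzero vector of $A_\mu$ and apply Proposition~\ref{prop:poles} repeatedly. This gives arbitrarily long products of modes $v_{(j)}$, $j\ge2$, that do not kill it, a contradiction. Hence $v\in A_0$, and clearly $v\notin\C\vac$.

Apply Lemma~\ref{lem:corner} to a label that is nonzero on every sphere. It shows that $v_{(k)}$ is not locally finite, so $k=0$. Thus $\bar v$ is a homogeneous invariant polynomial $f$ on $\fH$, of degree $d\ge2$, in the variables $x_{-1}$. The part of $v_{(1)}v$ of degree $2d-2$ comes from single contractions and equals $\langle\nabla f,\nabla f\rangle$. If $d>2$, then $v_{(1)}v=2v$ forces $\langle\nabla f,\nabla f\rangle=0$.

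We claim that this is impossible. Call an intersection of reflecting hyperplanes a flat, counting $\fH$ itself. The form is nondegenerate on each flat $X$. By invariance $\nabla f$ is tangent to $X$ along $X$, so $f|_X$ also has null gradient. Take $X$ minimal with $f|_X\ne0$. Then $X\neq0$, so $X$ contains a flat $X'$ of codimension one, on which $f$ vanishes. With $t$ a unit normal coordinate, write $f|_X=t^mf_0+O(t^{m+1})$, where $m\ge1$ and $f_0$ is a nonzero polynomial on $X'$. The square of the gradient is $m^2t^{2m-2}f_0^2+O(t^{2m-1})$, which is nonzero. This proves the claim.

So $d=2$ and $f=\sum c_i\bar\omega_i$. The vector $v-\sum c_i\omega_i$ has degree at most one, so it equals $c_0\vac$ by Lemma~\ref{lem:corner}. Now $v_{(1)}v=2v$ gives $c_0=0$ and $c_i^2=c_i$.
\end{proof}

\subsection{Recovering the spheres}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}(a)]
Identify $A'=\VOA[\Gamma']$ with $A$ by an isomorphism. By Proposition~\ref{prop:tame}, $\omega'_j=\sum_{i\in I_j}\omega_i$. The sets $I_j$ are disjoint because the $\omega'_j$ commute. They cover all corners because $\sum_j(\omega'_j)_{(0)}$ is the translation operator, which kills no $\omega_i$. So the two conformal vectors agree.

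A vector of $T_{\lambda,\mu}$ killed by $L_{-1}$ is vacuum-like \cite{Li}. By simplicity it is zero unless $\lambda=\mu=0$, and in that case it lies in $\C\vac$. Every sphere joins two distinct corners. Therefore the joint kernel of the operators $(\omega'_l)_{(0)}$, $l\ne j$, is exactly $\CW_{\kappa'_j}$. This kernel contains $\omega_i$ for every $i\in I_j$, but its weight two space is a line. Hence each $I_j$ is a single corner. We obtain a bijection of corners that identifies the $W$-algebras, and so $A'_0=A_0$.

By Proposition~\ref{prop:exist}, subalgebras containing $A_0$ correspond to sets of labels that contain $0$ and are closed under taking constituents of tensor products. Labels are the irreducible representations of a product of simple adjoint groups, one for each sphere. Such a closed set consists of the representations of a quotient group, that is, of a subproduct. So the minimal subalgebras properly containing $A_0$ are the subalgebras $A^{(i)}$ spanned by labels supported on a single sphere $i$. This gives a bijection of spheres.

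It remains to compare parameters. Consider the lowest eigenvalues of $(\omega_s)_{(1)}$ on the simple summands of $A^{(i)}$. They all vanish if corner $s$ is not on sphere $i$. Otherwise, by \eqref{weight}, they form the multiset
\[
\{x\,C(\lambda)-(\lambda,\rho)\}_{\lambda\in Q_+},\qquad
x=\begin{cases}\kappa_{i-1},&s=i-1,\\ \kappa_i^{-1},&s=i.\end{cases}
\]
This multiset determines $x$. Indeed, the arguments of its large elements tend to $\arg x$. The number of its elements of absolute value at most $R$ is asymptotic to a constant, depending only on $\g$, times $(R/|x|)^{r/2}$. So the two bijections preserve incidence and the numbers $x$, which means that $\Gamma'\cong\Gamma$. The converse was noted after Proposition~\ref{prop:exist}.
\end{proof}

\begin{example}{$M_4=S^2\times S^2$}
The Hirzebruch surfaces $\mathbb F_0$ and $\mathbb F_2$ are diffeomorphic, and the diagram of $\mathbb F_0$ is nonnegative. So $\VOA[\mathbb F_0]\not\cong\VOA[\mathbb F_2]$, whatever parameters are chosen on the two sides.
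\end{example}

The phenomenon is not confined to $b_2^+=1$, where one might blame wall crossing. The cycle of $2m+2$ zeros describes $\#^m(S^2\times S^2)$, and the move $\mathsf P$ preserves nonnegativity. By the classification in \cite{OR}, every closed toric manifold that is spin or has $\sigma>0$ therefore admits a nonnegative diagram.

\subsection{Connected sums with $\cp^2$}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}(b)]
Let $A=B\otimes B'$. Let $I$ be the set of spheres $i$ such that some element of $B$ has a component with $\lambda_i\ne0$, and define $I'$ in the same way. The labels with $\lambda_i=0$ span a proper subalgebra, so every sphere lies in $I\cup I'$.

For any order, leading labels $\lambda$ of elements of $B$ and $\mu$ of elements of $B'$ satisfy $\lambda\cdot\mu\le0$, by Proposition~\ref{prop:poles}. Hence every term of \eqref{dot} vanishes.

Choose a sphere $i$ with $a_i>0$. If $i\in I\cap I'$, a lexicographic order starting with $i$ produces leading labels with $a_i(\lambda_i,\mu_i)>0$. This is impossible, so we may assume $i\in I\setminus I'$. Now let $l\in I\setminus I'$, and suppose that a neighbor $j$ of $l$ lies in $I'$. A lexicographic order starting with $l,j$ produces leading labels with $(\lambda_l,\mu_j)>0$, which is again impossible. So $j\in I\setminus I'$. By connectedness, $I$ contains every sphere and $I'$ is empty. Thus $B'\subset A_0$.

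Suppose that $v\in B'\setminus\C\vac$, and take $k$ and a corner as in Lemma~\ref{lem:corner}. Some $b\in B$ has a component whose label is nonzero on a sphere through that corner. Since $v_{(k)}$ preserves each $A_\lambda$, we get $v_{(k)}b\ne0$. But $B'$ commutes with $B$. Hence $B'=\C\vac$.
\end{proof}

\begin{corollary}\label{cor:noU}
Let $M_4$ be $\C^2$, or any toric manifold with all $a_i\ge0$, and form $M_4\#\cp^2$ at any fixed point. For no choice of parameters is there a vertex algebra $\overline\CU$ satisfying \eqref{plus}.
\end{corollary}

\begin{proof}
The new diagram is nonnegative and has a sphere of square $1$. Theorem~\ref{thm:rigid}(b) forces $\overline\CU=\C$. Part (a) excludes this, since the two diagrams have different lengths.
\end{proof}

\begin{example}{$M_4=\mathcal O(\pm1)$ and $\g=\mathfrak{sl}_2$}
For $\mathcal O(-1)$ the summands have lowest weights $m^2-m$, $m\ge0$, and the algebra is $\CU\otimes\CW_\kappa$. For $\mathcal O(1)$ the lowest weights are $-m^2-3m$. The central charge is $31+c(\kappa)$, just as a factorization would require. Yet the algebra has no proper tensor factor, and it determines $\kappa$ up to inversion.
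\end{example}

\section{Stabilization: two blow-ups suffice}\label{sec:stable}

We now prove Theorem~\ref{thm:stable}. After reversing one diagram if necessary, we may describe both by vectors \eqref{vectors} in the same $\Z^2$, with the same $\epsilon$.

The vertices of the Farey graph are primitive vectors up to sign, and its edges are the bases of $\Z^2$. A closed diagram is a closed path in this graph, and its corners are the steps of the path. Each Farey edge lies on two triangles. The moves $\mathsf B$ and $\mathsf P$ replace a step by the other two sides of one or the other triangle. In a diagram of length at least three, a sphere of square $-1$ or $+1$ can be removed by the inverse move.

Let $N$ be the common length of $\Gamma$ and $\Gamma'$. Call two diagrams \emph{linked} if they are joined by blow-ups and blow-downs through diagrams of length at most $N+2$. By Corollary~\ref{cor:blow}, the algebra
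\[
\VOA[\Delta]\otimes\CU^{\otimes(N+2-\mathrm{length}\,\Delta)}
\]
is the same for all diagrams $\Delta$ linked to $\Gamma$. So it suffices to link $\Gamma$ to $\Gamma'$. Linked diagrams have the same $b_2^+$, and $\Gamma,\Gamma'$ have the same $b_2^+$ by hypothesis.

\subsection{Two moves}

The first move is the classical elementary transformation; see \cite{FKZ} for its use on weighted graphs.

\smallskip\noindent
{\bf (E)} \emph{In a diagram of length at most $N+1$, let $(v,x,-v)$ be consecutive vectors, so that $x$ has square zero. Replacing $x$ by $x+kv$, $k\in\Z$, gives a linked diagram.}

Indeed, blow up to obtain $(v,\,x+v,\,x,\,-v)$, and blow down $x=(x+v)+(-v)$. This step and its inverse can be repeated.

\smallskip\noindent
{\bf (M)} \emph{If $\Delta$ has length at most $N-1$, all diagrams obtained from $\Delta$ by one move $\mathsf P$ are linked.}

It is enough to compare adjacent corners $(u,v)$ and $(v,t)$, where $t=-u-av$. We have
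\begin{align*}
(u,\ v-u,\ -v,\ -t)&\ \longrightarrow\ (u,\ v,\ v-u,\ -v,\ -t)\\
&\ \longrightarrow\ (u,\ v,\ t-v,\ -v,\ -t)\ \longrightarrow\ (u,\ v,\ t-v,\ -t).
\end{align*}
The first arrow is a blow-up, and the last is a blow-down. The middle arrow is (E), since $t-v$ and $v-u$ differ by a multiple of $v$. The two ends are the results of $\mathsf P$ at the two corners.

\subsection{Reduction to polygons}

Every closed diagram has a sphere with $|a_i|\le1$, as in \cite{OR}. To find it, choose $v_i$ of greatest Euclidean length. Then $|a_i|\,|v_i|=|v_{i-1}+v_{i+1}|<2|v_i|$, where the inequality is strict because $v_{i-1}$ is not parallel to $v_i$.

Take a closed diagram of length at most $N$, and remove spheres of square $+1$ one at a time. We reach either a diagram of length two, or a diagram $\Delta$ of length at least three with a sphere $D$ of square $0$ or $-1$.

In the second case, the original diagram is obtained from $\Delta$ by moves $\mathsf P$. Each of them lies over one corner of $\Delta$, and moves over different corners commute. Some corner of $\Delta$ is not on $D$. By (M), we may undo the last move over a corner of $D$ and perform it over that other corner instead. Repeating this, we reach a linked diagram of the original length in which $D$ has square $0$ or $-1$. If the square is $0$, write the nearby vectors as $(u,v,x,-v)$, with $x$ representing $D$. Use (E) to replace $x$ by $v-u$, so that $v$ has square $-1$. In either case a blow-down now shortens the diagram.

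By induction, each of $\Gamma$ and $\Gamma'$ is linked to a diagram obtained from one of length two by $p$ moves $\mathsf P$. Here $p=b_2^+$ is the same for both, and $p+2\le N$.

\subsection{Moving a polygon}

A diagram of length two is a Farey edge traversed in both directions. The move (E) turns such an edge about either endpoint. As the Farey graph is connected, this settles $p=0$.

For $p\ge1$, the move $\mathsf P$ always adds a triangle on the same side of the path. So our diagrams are the boundaries, all oriented in the same sense, of polygons made of $p$ Farey triangles. These are the triangulated polygons of Conway and Coxeter \cite{CC}. Equivalently, they are the subtrees with $p$ vertices of the trivalent tree dual to the Farey tessellation.

If $p=1$, adjacent triangles are linked by (M), applied to their common side. If $p\ge2$, then (M) lets us remove a leaf of a subtree and add any vertex adjacent to what remains. Let $X\ne Y$ be two subtrees with $p$ vertices. If they are disjoint, remove a leaf of $X$ other than its vertex nearest to $Y$, and add the next vertex towards $Y$. This reduces their distance. If they meet, remove a leaf of $X$ outside $Y$, and add a vertex of $Y\setminus X$ adjacent to $X\cap Y$. This enlarges their intersection. After finitely many steps $X=Y$, which proves Theorem~\ref{thm:stable}. \qed

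\begin{example}{$M_4=S^4$}
Let $S^4_\kappa$ be the diagram $(\kappa,-1/\kappa)$. By Theorem~\ref{thm:rigid}, its algebra determines $\kappa$ up to $\kappa\mapsto\pm\kappa^{\pm1}$. The case $p=0$ above uses only one extra blow-up. So the algebras $\VOA[S^4_{\gamma\kappa}]\otimes\CU$, $\gamma\in GL_2(\Z)$, are all isomorphic. Thus infinitely many non-isomorphic simple vertex algebras have the same product with $\CU$. In particular, \eqref{minus} cannot be used to define $\VOA[S^4]$ by cancelling $\CU$ from $\VOA[\overline{\cp}{}^2]$.
\end{example}

\section{Persistence of the modulus}\label{sec:modulus}

The following lemma needs no positivity assumption.

\begin{lemma}\label{lem:count}
A vertex algebra $V$ of countable dimension is isomorphic to $\VOA[\Gamma]$ for at most countably many diagrams $\Gamma$.
\end{lemma}

\begin{proof}
Exhaust $V$ by finite-dimensional subspaces $V^{(m)}$. Let $X_m\subset V^{(m)}\times\C$ be the affine variety of pairs $(v,c)$ with
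\[
v_{(1)}v=2v,\qquad v_{(3)}v=\tfrac c2\,\vac .
\]
An isomorphism $V\cong\VOA[\Gamma]$ gives a point $(\omega_1,c(\kappa_1))$ of some $X_m$. A tangent vector $(u,\dot c)$ at this point satisfies
\[
(\omega_1)_{(1)}u+u_{(1)}\omega_1=2u,\qquad(\omega_1)_{(3)}u+u_{(3)}\omega_1=\tfrac{\dot c}2\,\vac .
\]
Both left sides preserve each $A_\lambda$ and are homogeneous for the conformal weight. So $\dot c$ depends only on the weight two part $\sum c_i\omega_i$ of the component of $u$ in $A_0$, and this part satisfies the first equation. That equation reads $4c_1\omega_1=2\sum c_i\omega_i$. Hence all $c_i$ vanish, and $\dot c=0$.

By generic smoothness, $X_m$ is a finite union of smooth connected locally closed subvarieties, on each of which $c$ is either constant or a submersion. Our point lies on a piece of the first kind. So $c(\kappa_1)$ belongs to a countable set depending only on $V$. Finally, $c(\kappa_1)$ determines $\kappa_1$ up to inversion, and a diagram is determined by $\kappa_1$ and discrete data.
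\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
By Corollary~\ref{cor:blow}, $\VOA[\Gamma']\otimes\CU^{\otimes k'}$ is the algebra of an iterated blow-up of $\Gamma'$. A diagram has only finitely many iterated blow-downs. So Lemma~\ref{lem:count}, applied to $\VOA[\Gamma]\otimes\CU^{\otimes k}$ for each $k$, gives the first claim.

Suppose that $\kappa'_1$ is transcendental over $\Q(\kappa_1)$. Field automorphisms of $\C$ fixing $\kappa_1$ then move $\kappa'_1$ to uncountably many values. The algebra $\CW_\kappa$ and its modules $T^\kappa_{\lambda,\mu}$ are defined over $\Q(\kappa)$ by Drinfeld--Sokolov reduction, and $\CU$ is defined over $\Q$. By the uniqueness in Proposition~\ref{prop:exist}, twisting the scalars by such an automorphism preserves $\VOA[\Gamma]$ and $\CU$. For the same reason, it takes $\VOA[\Gamma']$ to the algebra of the conjugate diagram. This produces uncountably many diagrams stably isomorphic to $\Gamma$, contradicting the first claim.
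\end{proof}

Taken together, Theorems~\ref{thm:stable} and~\ref{thm:modulus} attach to each closed toric 4-manifold a family of vertex algebras $\VOA[M_4]\otimes\CU^{\otimes2}$. The family does not depend on the torus action, and it is parametrized by $(\C\setminus\Q)/GL_2(\Z)$, with at most countably many members in each isomorphism class.

\end{document}
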